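\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\begin{document}

\title{A Short Route Past the Logarithmic Barrier\\ for Truthful Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobzinski [STOC'16] proved that combinatorial auctions with $m$ items and XOS bidders admit a universally truthful $O(\sqrt{\log m})$-approximation with polynomially many value and demand queries. The simplest proof that we know of is the binary search of Assadi, Kesselheim, and Singla [SODA'21]. It gives $O((\log\log m)^2)$ for XOS bidders and $O((\log\log m)^3)$ for subadditive bidders.

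We give a simpler proof. We keep the binary search, but never compare its prices to ``correct'' ones, and we need no estimate of the optimum. The analysis consists of two short inductions and one exchange argument. Because it uses only subadditivity, it also improves the ratio for subadditive bidders to $O((\log\log m)^2)$.

The mechanism asks each bidder one query, and runs in polynomial time when the bidders are budget additive.
\end{abstract}

\section{Introduction}

A seller who wants a single item to reach the buyer who values it most can run Vickrey's second-price auction \cite{Vic61}, in which no buyer gains by lying. With many items the same principle requires solving an intractable optimization problem exactly. Algorithmic Mechanism Design asks how much welfare must be given up to have both good incentives and an efficient procedure.

The standard test case is a \emph{combinatorial auction}. A set $M$ of $m$ items is to be divided among $n$ bidders. Bidder $i$ privately holds a monotone valuation $v_i:2^M\to\mathbb R_{\geq 0}$ with $v_i(\emptyset)=0$, and we seek disjoint bundles $A_1,\ldots,A_n$ with large welfare $\sum_i v_i(A_i)$. The mechanism learns about a valuation $v$ through \emph{value queries}, which return $v(S)$ for a given $S$, and \emph{demand queries}, which return a most profitable bundle at given item prices.

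\subsection{The Main Result: A Simpler Proof for a Larger Class}

A valuation is \emph{XOS} if it is a pointwise maximum of nonnegative additive valuations, called its clauses. It is \emph{subadditive} if $v(S\cup T)\leq v(S)+v(T)$ for all $S$ and $T$. Submodular valuations are XOS, and XOS valuations are subadditive. When incentives are ignored, even subadditive bidders admit a $2$-approximation \cite{F09}.

For XOS bidders, universally truthful mechanisms first reached the ratios $O(\log^2m)$ \cite{DNS06}, $O(\log m\log\log m)$ \cite{D07}, and $O(\log m)$ \cite{KV12}. Dobzinski \cite{D16} then obtained $O(\sqrt{\log m})$, and his is the theorem that we reprove. Three later papers imply it. Assadi and Singla \cite{AS19} obtained $O((\log\log m)^3)$. Assadi, Kesselheim, and Singla \cite{AKS21} obtained $O((\log\log m)^2)$ with a much simpler mechanism. Most recently, Rubinstein and Singla \cite{RS26} obtained $O(\log\log m)$ by learning smoothed, calibrated prices through regret minimization. For subadditive bidders the best ratio that we know of is $O((\log\log m)^3)$, also from \cite{AKS21} (see \cite{MNPSSS26} for a recent account).

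\medskip\noindent\textbf{Theorem:} For subadditive bidders there is a universally truthful mechanism that asks each bidder one value or demand query and has expected approximation ratio $O((\log\log m)^2)$. In particular, it is an $O(\sqrt{\log m})$-approximation for XOS bidders.

\medskip\noindent The whole proof is in Sections \ref{sec:mechanism}--\ref{sec:main}. Appendix \ref{app:xos}, which the theorem does not need, changes the price update and recovers the $O(\log\log m)$ offline ratio of \cite{RS26} for XOS bidders by a counting argument.

\subsection{Intuition for the Mechanism}

We start from the mechanism of \cite{AKS21}. The bidders are split at random into $O(\log\log m)$ groups, and each group is offered all the items at posted prices. Between groups, every item takes one step of a binary search: its price goes up if it was sold and down if it was not. One of these auctions, chosen at random, is binding.

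The analysis in \cite{AKS21}, like the one in \cite{D16}, regards the mechanism as trying to find a correct price for each item. Such prices must first be shown to exist. They come from clauses for XOS bidders, and from a lemma of D\"utting, Kesselheim, and Lucier \cite{DKL20} for subadditive bidders. They are then rounded to a grid, and the items are classified by whether, when, and in which direction the search misses them. An additional auction serves the items that were not missed, and a separate sampling stage finds the right scale for the grid. Two observations make all of this unnecessary.

The first is that \emph{the search needs no target}. Let an outside bidder inspect the leftovers of an auction, and let $u$ be the best profit he could make from them. Then he values every bundle of leftovers at no more than its price plus $u$. By subadditivity, such bounds from different auctions can be added. So the lowest prices at which the items went unsold, together with these profits, bound the welfare of any allocation to outsiders. On the other hand, binary search brings each of these prices within a factor of $2$ of a price at which the item was sold, or of a negligible floor. The revenue therefore pays for the prices, wherever the search happens to end.

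The second is that \emph{the outsiders can set their own scale}. We let one more random group bid for the grand bundle in a second-price auction, and start the search from the highest bid $\psi$. We compare the mechanism only with this group's share of the optimum. For these bidders $\psi$ is always an upper bound, and it is also the welfare of their auction. It does not matter whether $\psi$ says anything about the rest of the market.

Several ingredients are borrowed. The binary search, the random binding round, the use of subadditivity to combine rounds, and the device of moving one bidder between groups are from \cite{AKS21}. An extra bidder who inspects the leftovers appears in \cite{D16}. Charging final prices to the last sale is familiar from multiplicative price updates \cite{BGN03,KV12}. Splitting welfare into revenue and profit is standard \cite{FGL15}, as are random sampling and the grand bundle auction \cite{DNS06}. Our contribution is the two observations above and the shorter argument they allow.

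\subsection{Budget Additive Bidders}

A valuation is \emph{budget additive} if $v(S)=\min(b,\sum_{j\in S}w_j)$ for nonnegative $b,w_1,\ldots,w_m$. Dobzinski \cite{D16} noticed that demand queries to such valuations, though NP-hard in general, are easy when all prices are small integer multiples of one number. Our prices have this form too, so his polynomial time result carries over (Section \ref{sec:budget}).

\subsection{Open Questions}

We do not know whether a constant ratio is possible, even for submodular bidders. A more modest goal is $O(\log\log m)$ for subadditive bidders. Our proof loses one factor of $\log\log m$ by splitting the bidders and another by choosing the binding auction. The appendix saves one of them, but it needs clauses to do so.

\section{Preliminaries}

Logarithms are in base $2$. For a vector $x$ indexed by items we write $x(S)=\sum_{j\in S}x_j$. We fix an optimal allocation $(O_1,\ldots,O_n)$ and denote its welfare by $\OPT$.

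\subsection{Two Basic Auctions}

In a \emph{second-price auction} for the grand bundle, the participants simultaneously report $v_i(M)$. The highest bidder, with ties broken by index, gets $M$ and pays the second highest bid (zero if he is alone).

In a \emph{fixed price auction} with prices $p$, the participants are approached in increasing order of index. Each takes, from the items not yet taken, a bundle $S$ that maximizes his \emph{profit} $v_i(S)-p(S)$, and pays $p(S)$. This is one demand query, with infinite prices on the items already taken.\footnote{If query prices must be finite, use $v_i(M)+1$, at the cost of one more value query. An item already taken is never handed out again, whatever the bidder answers.} Ties may be broken by any fixed rule, so that a bidder always gives the same answer to the same query. Profits are nonnegative, and the welfare of the auction is its revenue plus the sum of the profits.

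\subsection{Truthfulness}

A deterministic mechanism is \emph{truthful} if honest answers maximize each bidder's value minus payment, no matter how the others answer. A randomized mechanism is \emph{universally truthful} if it is truthful for every outcome of its coins.

\section{The Mechanism}\label{sec:mechanism}

Let $k=\lceil\log\log(2m)\rceil$ and $\mu=2^{2^k}$, so that $2m\leq\mu<4m^2$.

\begin{enumerate}
\item Put each bidder in one of the groups $N_0,N_1,\ldots,N_k$, uniformly and independently.

\item \emph{Auction $0$.} Run a second-price auction for $M$ among $N_0$. Let $\psi$ be the highest bid, or $0$ if $N_0$ is empty. Give every item $j$ a low price $\ell^0_j=\psi/\mu$ and a high price $h^0_j=\psi$.

\item For $t=1,\ldots,k$:
\begin{enumerate}
\item \emph{Auction $t$.} Run a fixed price auction for all of $M$ among $N_t$, with prices $p^t_j=\sqrt{\ell^{t-1}_jh^{t-1}_j}$. Let $U_t$ be the set of items left unsold.
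\item For every item $j$ set
\[
(\ell^t_j,h^t_j)=\begin{cases}(\ell^{t-1}_j,\;p^t_j)&\text{if }j\in U_t,\\ (p^t_j,\;h^{t-1}_j)&\text{otherwise.}\end{cases}
\]
\end{enumerate}

\item Draw $r$ uniformly from $\{0,\ldots,k\}$. Output the allocation and payments of auction $r$. Bidders outside $N_r$ get nothing and pay nothing.
\end{enumerate}

\begin{theorem}\label{thm:main}
The mechanism above is universally truthful and asks one query per bidder. If the valuations are subadditive, its expected welfare $\ALG$ is at least $\frac{\OPT}{2(k+1)^2}$.
\end{theorem}

Each bidder takes part in one auction, and so answers one query. For truthfulness, fix the groups and $r$. The answer of a bidder outside $N_r$ has no effect on what he gets or pays. If $r=0$, a bidder in $N_r$ faces a second-price auction. If $r\geq1$, he chooses among items and prices that were determined before he spoke. In every case an honest answer is optimal. It remains to bound the welfare.

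\section{Analysis of the Approximation Ratio: Three Lemmas}\label{sec:lemmas}

Let $W_t$ be the welfare of auction $t$. Thus $W_0=\psi$, and for $t\geq1$ we have $W_t=R_t+P_t$, where $R_t$ is the revenue of auction $t$ and $P_t$ is the total profit of its participants. Let $L$ be the set of \emph{losers}, the bidders of $N_0$ other than the winner of auction $0$. For a loser $i$ let
\[
u^t_i=\max_{S\subseteq U_t}\bigl(v_i(S)-p^t(S)\bigr)
\]
be the profit he could make from the leftovers of auction $t$.

The first two lemmas hold for every choice of the groups. They say that the revenue pays for the high prices, and that the high prices and leftover profits cover the values of the losers.

\begin{lemma}\label{lem:revenue}
$h^k(M)\leq\psi+2\sum_{t=1}^kR_t$.
\end{lemma}
\begin{proof}
Each step replaces one of an item's two prices by their geometric mean. By induction $h^t_j=2^{2^{k-t}}\ell^t_j$, and so $h^k(M)=2\ell^k(M)$. A low price changes only when the item is sold, and then it becomes the price paid. Hence $\ell^k(M)\leq\ell^0(M)+\sum_{t=1}^kR_t$. Finally, $\ell^0(M)=m\psi/\mu\leq\psi/2$.
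\end{proof}

\begin{lemma}\label{lem:cover}
For every loser $i$, bundle $S$, and $0\leq t\leq k$, we have $v_i(S)\leq h^t(S)+\sum_{s=1}^tu^s_i$.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$ and nonempty $S$ we have $v_i(S)\leq v_i(M)\leq\psi\leq h^0(S)$, and the empty set is trivial. For $t\geq1$, use subadditivity, then the definition of $u^t_i$ and the induction hypothesis:
\[
v_i(S)\leq v_i(S\cap U_t)+v_i(S\setminus U_t)\leq p^t(S\cap U_t)+u^t_i+h^{t-1}(S\setminus U_t)+\sum_{s=1}^{t-1}u^s_i.
\]
By the update rule, $p^t(S\cap U_t)+h^{t-1}(S\setminus U_t)=h^t(S)$.
\end{proof}

The third lemma turns the imagined profits of the losers into real ones.

\begin{lemma}\label{lem:exchange}
For every $1\leq t\leq k$, we have $E\bigl[\sum_{i\in L}u^t_i\bigr]\leq E[P_t]$.
\end{lemma}
\begin{proof}
Fix a bidder $i$ and the groups of all other bidders. Bidder $i$ contributes to the left side only in the run $A$ in which $i\in N_0$, and to the right side only in the run $B$ in which $i\in N_t$. The two runs are equally likely, so it suffices to show that he contributes at least as much in $B$ as in $A$. If he wins auction $0$ in $A$, he contributes zero there and we are done.

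Otherwise $i$ is a loser in $A$, so removing him from $N_0$ does not change $\psi$. The two runs therefore agree on auctions $1,\ldots,t-1$, on the prices $p^t$, and on the purchases in auction $t$ of all bidders with index smaller than $i$. In particular, every item that auction $t$ leaves unsold in $A$ is available to $i$ in $B$, at the same price. His profit in $B$ is thus at least the value of $u^t_i$ in $A$.
\end{proof}

\section{Analysis of the Approximation Ratio: The Main Proof}\label{sec:main}

We bound the share of the optimum that belongs to $N_0$. The winner of auction $0$, if there is one, values his optimal bundle at most $\psi$. For each loser $i$ we apply Lemma \ref{lem:cover} with $S=O_i$ and $t=k$. Since the bundles $O_i$ are disjoint,
\[
\sum_{i\in N_0}v_i(O_i)\;\leq\;\psi+h^k(M)+\sum_{t=1}^k\sum_{i\in L}u^t_i .
\]
Each bidder is in $N_0$ with probability $\frac1{k+1}$. Taking expectations and using Lemmas \ref{lem:revenue} and \ref{lem:exchange},
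\[
\frac{\OPT}{k+1}\;\leq\;E\Bigl[2\psi+\sum_{t=1}^k(2R_t+P_t)\Bigr]\;\leq\;2\sum_{t=0}^kE[W_t]\;=\;2(k+1)\cdot\ALG .
\]
The last equality holds because $r$ is uniform and independent of the groups. This proves Theorem \ref{thm:main}. \qed

\medskip
XOS valuations are subadditive and $2(k+1)^2=O((\log\log m)^2)=O(\sqrt{\log m})$, so the main theorem of \cite{D16} follows.

\section{Implementation for Budget Additive Bidders}\label{sec:budget}

Value queries to an explicitly given budget additive valuation are immediate. For demand queries we use a knapsack computation, as in \cite{D16}.

\begin{proposition}
Every demand query that the mechanism makes to a budget additive valuation can be answered exactly in polynomial time.
\end{proposition}
\begin{proof}
If $\psi=0$, the available items are free and we return all of them. Otherwise let $c=\psi/\mu$. Since $\ell^0_j=c$ and $p^t_j=2^{2^{k-t}}\ell^{t-1}_j\leq\psi$, each available item $j$ has price $cz_j$ for an integer $1\leq z_j\leq\mu<4m^2$.

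Number the available items $1,\ldots,m'$. For $0\leq z\leq m\mu$ let $F(j,z)$ be the maximum of $w(S)$ over the sets $S\subseteq\{1,\ldots,j\}$ of price exactly $cz$, or $-\infty$ if there is no such set. The table is filled by
\[
F(j,z)=\max\bigl(F(j-1,z),\;F(j-1,z-z_j)+w_j\bigr),
\]
where the second option is omitted if $z<z_j$. The largest profit is $\max_z\bigl(\min(b,F(m',z))-cz\bigr)$, and tracing back through the table gives a bundle that attains it.
\end{proof}

\begin{corollary}
Budget additive bidders admit a universally truthful polynomial time mechanism with expected approximation ratio $O((\log\log m)^2)$.
\end{corollary}

\appendix

\section{A Better Ratio for XOS Bidders}\label{app:xos}

We give an elementary proof of the offline $O(\log\log m)$ ratio of Rubinstein and Singla \cite{RS26}. We do not address their results for online arrivals or for samples. Binary search may leave an item unsold at a low price only once, and we now make this happen in a constant fraction of the auctions. The update rule is in the spirit of doubling search \cite{BY76} and of backtracking in noisy search \cite{FRPU94}.

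Assume $m\geq2$, so that $k\geq1$, and run $T=6k$ fixed price auctions instead of $k$. Each bidder independently joins $N_0$ with probability $\frac12$ and each of $N_1,\ldots,N_T$ with probability $\frac1{2T}$. The binding auction is uniform in $\{0,\ldots,T\}$, and auction $0$ is unchanged. Item $j$ has a low price $\ell_j$, initially $\psi/\mu$, and a \emph{level} $d_j$, initially $k$. It is offered at price
\[
\min\bigl(\psi,\;2^{2^{d_j}}\ell_j\bigr).
\]
If it is sold, $\ell_j$ becomes this price and $d_j$ rises by one. If it is not sold, which we call a \emph{failure}, $d_j$ becomes $\max(d_j-1,0)$. Low prices never decrease and never exceed $\psi$. Let $\ell^*$ denote their final values.

\begin{theorem}
This variant is universally truthful and asks one query per bidder. For XOS valuations its expected welfare is at least $\frac{\OPT}{12(6k+1)}$.
\end{theorem}

Truthfulness and the number of queries follow as in Section \ref{sec:mechanism}. The welfare bound rests on the following count.

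\begin{claim}\label{claim:count}
If $\ell^*_j<\psi$, then item $j$ has at least $k$ failures at prices at most $2\ell^*_j$.
\end{claim}
\begin{proof}
The item is never sold at price $\psi$, so a sale at level $d$ multiplies $\ell_j$ by exactly $2^{2^d}$. At level $k$ the price is $\psi$, so the level never rises above its initial value $k$. There are thus no more sales than failures, which gives at least $3k$ failures. Discard the last two failures at each of the levels $1,\ldots,k$ (all of them, at a level with fewer than two). At least $k$ failures remain.

A remaining failure at level $0$ has price at most $2\ell^*_j$. A remaining failure at level $d\geq1$ is followed by two more at that level, and between consecutive failures at level $d$ there is a sale at level $d-1$. These two sales multiply $\ell_j$ by $2^{2^{d-1}}\cdot2^{2^{d-1}}=2^{2^d}$, so the price at the failure was at most $\ell^*_j$.
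\end{proof}

Let $i$ be a loser, and let $q$ be a clause of $v_i$ with $q(O_i)=v_i(O_i)$. Write $x^+=\max(x,0)$. From the leftovers of auction $t$, bidder $i$ could take those $j\in O_i$ with $q_j\geq p^t_j$. Therefore
\[
\sum_{t=1}^Tu^t_i\;\geq\;\sum_{j\in O_i}\;\sum_{t:\,j\in U_t}(q_j-p^t_j)^+\;\geq\;k\sum_{j\in O_i}(q_j-2\ell^*_j)^+\;\geq\;k\bigl(v_i(O_i)-2\ell^*(O_i)\bigr).
\]
The middle inequality is Claim \ref{claim:count} for items with $\ell^*_j<\psi$. For the other items it is trivial, since $q_j\leq v_i(M)\leq\psi=\ell^*_j$. Summing over the losers and adding the winner of auction $0$,
\[
\sum_{i\in N_0}v_i(O_i)\;\leq\;\psi+2\ell^*(M)+\frac1k\sum_{t=1}^T\sum_{i\in L}u^t_i .
\]
As in Lemma \ref{lem:revenue}, $2\ell^*(M)\leq\psi+2\sum_tR_t$. The proof of Lemma \ref{lem:exchange} applies too, except that run $A$ is now $T$ times as likely as run $B$. It gives $E[\sum_{i\in L}u^t_i]\leq T\cdot E[P_t]$. Taking expectations,
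\[
\frac{\OPT}2\;\leq\;E\Bigl[2\psi+\sum_{t=1}^T(2R_t+6P_t)\Bigr]\;\leq\;6\sum_{t=0}^TE[W_t]\;=\;6(6k+1)\cdot\ALG ,
\]
which proves the theorem. \qed

\end{document}
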